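\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{Einstein Metrics, Stokes' Theorem, and Wu's Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wu and LeBrun proved that a simply connected compact oriented Einstein
$4$-manifold with $\det(W^+)>0$ is conformally K\"ahler. We give a short proof
that uses no Weitzenb\"ock formula: the structure equations of $\Lambda^+$
exhibit the exterior derivative of a certain $3$-form as a sum of two
non-negative terms. The same calculation proves the extensions to harmonic
self-dual Weyl curvature due to LeBrun and to Catino and Dameno.
\end{abstract}

\section{Introduction}

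A Riemannian metric $h$ is called \emph{Einstein} when its Ricci tensor is a
constant multiple of $h$. In dimension four, K\"ahler geometry is a rich source
of such metrics. For instance, the smooth manifold underlying any del Pezzo
surface carries an Einstein metric of positive scalar curvature that is either
K\"ahler or conformal to a K\"ahler metric; see \cite{clw}. It is natural to ask
how these metrics can be recognized among all Einstein metrics. LeBrun
\cite{leb15} gave one answer in terms of harmonic $2$-forms, and Wu \cite{wu}
then found an answer that involves only the curvature at each point.

To state it, let $(M,h)$ be an oriented Riemannian $4$-manifold, always taken to
be connected and without boundary. The Hodge star splits the $2$-forms as
$\Lambda^2=\Lambda^+\oplus\Lambda^-$. The block of the curvature operator
$\R:\Lambda^2\to\Lambda^2$ that maps $\Lambda^+$ to itself is
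$W^++\frac{s}{12}I$, where $s$ is the scalar curvature and $W^+$ is the
\emph{self-dual Weyl curvature}. As $W^+$ is self-adjoint and trace-free, its
eigenvalues satisfy
\[
\alpha\ge\beta\ge\gamma,\qquad \alpha+\beta+\gamma=0 .
\]
In particular, $\det(W^+)>0$ means that $\alpha>0>\beta$. The purpose of this
note is to give a simpler proof of Wu's theorem, in the form established by
LeBrun \cite{leb21}.

\begin{main}\label{A}
A simply connected compact oriented Einstein $4$-manifold $(M,h)$ with
$\det(W^+)>0$ everywhere is conformal to an extremal K\"ahler metric that is
compatible with the orientation.
\end{main}

Together with \cite{leb97}, this implies that $M$ is a del Pezzo surface. The
Einstein condition enters mainly through its consequence $\delta W^+=0$, and
LeBrun \cite{leb21} also proved a version that assumes only this weaker
equation.

\begin{main}\label{B}
Let $(M,h)$ be a compact oriented Riemannian $4$-manifold with $\delta W^+=0$,
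with $\det(W^+)>0$ everywhere, and with $b_+(M)\ne0$. Then $h=s^{-2}g$ for an
orientation-compatible K\"ahler metric $g$ on $M$ of scalar curvature $s>0$.
\end{main}

The determinant condition can be relaxed as well. The next result is due to
LeBrun \cite{leb21} under the hypothesis \eqref{pinch}, and to Catino and Dameno
\cite{cd} in general.

\begin{main}\label{C}
Let $(M,h)$ be a compact oriented Riemannian $4$-manifold with $\delta W^+=0$.
Suppose that $\alpha>\beta$ everywhere, as is the case if
\begin{equation}\label{pinch}
W^+\neq0\quad\text{and}\quad \det(W^+)\ge-\frac{5\sqrt2}{21\sqrt{21}}\,|W^+|^3
\end{equation}
at every point. Then $\det(W^+)>0$ everywhere, and on $M$ or on a double cover
of $M$ we have $h=s^{-2}g$ for an orientation-compatible K\"ahler metric $g$ of
scalar curvature $s>0$.
\end{main}

The earlier proofs start from second-order equations for $W^+$. Wu \cite{wu}
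constructs a subharmonic function of $|W^+|^2$ and $\det(W^+)$, deduces that
$\beta=\gamma$, and then applies a theorem of Derdzi\'nski \cite{derd}. LeBrun
\cite{leb21} rescales the metric by $\alpha^{2/3}$ and combines two
Weitzenb\"ock formulas, one for $W^+$ and one for self-dual $2$-forms, in a
chain of estimates. Biquard, Gauduchon and LeBrun \cite{bgl} give a local
version of this argument. Catino and Dameno \cite{cd} use the same two formulas
together with a first-order relation, which they derive on the dense open set
where $W^+$ can be smoothly diagonalized.

We keep LeBrun's rescaling and the Catino--Dameno relation (Lemma \ref{first}
below, a case of an identity of Derdzi\'nski), but we need neither
Weitzenb\"ock formula, and no smooth eigenframe. The idea is to work with
\[
S=\tfrac13\left(I+2\alpha^{-1}W^+\right)
\]
in place of $W^+$. For the rescaled metric, $S$ is divergence-free and has
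eigenvalues $1,t,-t$. Pairing it with the derivative of the top eigenform gives
a $3$-form that can be differentiated in two lines. The scalar curvature cancels
because of the eigenvalues $\pm t$, and what remains is visibly non-negative.

The moving-frame setting is that of Derdzi\'nski \cite{derd}. Treating
$\delta W^+=0$ as an exterior system is familiar from Pleba\'nski's formalism
\cite[\S8.4]{shaw}. Playing the Bianchi identity against the Ricci identity is
also the mechanism behind the Teukolsky equation; see \cite{aad} for its use on
Hermitian Einstein manifolds.

Theorem \ref{A} is proved in \S\ref{core}. Theorems \ref{B} and \ref{C} are
read off from the same calculation in \S\ref{rest}.

\section{The Proof of Theorem \ref{A}}\label{core}

Let $(M,h)$ be an oriented Riemannian $4$-manifold with $\delta W^+=0$ whose top
eigenvalue $\alpha_h$ is everywhere simple. Then $\alpha_h$ is a smooth positive
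function, and its eigenspaces form a smooth line bundle $L\subset\Lambda^+$.

We use the classical conformal covariance of the equation $\delta W^+=0$
\cite[(6.8.8)]{pr}: if it holds for $h$, then any metric $g=f^{-2}h$ satisfies
$\delta_g(fW_g^+)=0$. Here $W^+_g=f^2W^+_h$ as endomorphisms of $\Lambda^+$.
Following \cite{derd,leb21}, up to a constant, we take
\begin{equation}\label{gauge}
f=(6\alpha_h)^{-1/3},\qquad g=f^{-2}h .
\end{equation}
\emph{From now on, all quantities refer to $g$.} Since
$f\alpha=f^3\alpha_h=\frac16$, the tensor $\alpha^{-1}W^+$ is divergence-free.
The identity $I$ of $\Lambda^+$ is parallel, so
\[
S=\tfrac13\left(I+2\alpha^{-1}W^+\right)
\]
is divergence-free too. Its eigenvalues are $1,t,-t$, where
\[
t=\frac{\beta-\gamma}{3\alpha}=1-\frac{2(\alpha-\beta)}{3\alpha}\in[0,1).
\]

Let $e^1,\dots,e^4$ be a local oriented orthonormal coframe. The equation
$\delta S=0$ says that $\sum_k\iota_{e_k}(\nabla_kS)\varphi=0$ for all
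$\varphi\in\Lambda^+$. As $(\nabla_kS)\varphi$ is self-dual, applying the Hodge
star turns this into $\sum_ke^k\wedge(\nabla_kS)\varphi=0$. Hence
\begin{equation}\label{div}
d(S\varphi)=\sum_k e^k\wedge S(\nabla_k\varphi)
\end{equation}
for every smooth self-dual $2$-form $\varphi$.

Write $e^{ij}=e^i\wedge e^j$. The forms
\[
\omega_1=e^{12}+e^{34},\qquad \omega_2=e^{13}+e^{42},\qquad \omega_3=e^{14}+e^{23}
\]
are an orthogonal frame of $\Lambda^+$ with $|\omega_i|^2=2$, and every
positively oriented frame of this kind arises locally from some coframe. Call the
frame \emph{adapted} if $\omega_1$ spans $L$. Call an adapted frame
\emph{diagonal at $p$} if $W^+\omega_2=\beta\omega_2$ and
$W^+\omega_3=\gamma\omega_3$ at the single point $p$. This can always be
arranged by a constant rotation of $(\omega_2,\omega_3)$.

Fix an adapted frame and set $\sigma_i=S\omega_i$, so that $\sigma_1=\omega_1$.
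There are $1$-forms $a,b,c$ for which the left-hand column below holds, and
\eqref{div} then gives the right-hand column:
\begin{equation}\label{system}
\begin{aligned}
\nabla\omega_1&=a\otimes\omega_2+b\otimes\omega_3, &\qquad
d\sigma_1&=a\wedge\sigma_2+b\wedge\sigma_3,\\
\nabla\omega_2&=-a\otimes\omega_1+c\otimes\omega_3, &
d\sigma_2&=-a\wedge\sigma_1+c\wedge\sigma_3,\\
\nabla\omega_3&=-b\otimes\omega_1-c\otimes\omega_2, &
d\sigma_3&=-b\wedge\sigma_1-c\wedge\sigma_2 .
\end{aligned}
\end{equation}
The curvature of $\Lambda^+$ sends $\omega_1$ to
$\R(\omega_2)\otimes\omega_3-\R(\omega_3)\otimes\omega_2$.\footnote{To check the
signs, recall that $\R=I$ on the unit sphere. Thus
$[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ acts as the $2$-form $\R(X\wedge Y)$, where
$e^{ij}$ acts as the infinitesimal rotation $e^j\mapsto e^i$, $e^i\mapsto-e^j$.
Only the self-dual part $\frac12\sum_i\R(\omega_i)(X,Y)\,\omega_i$ acts on
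$\Lambda^+$, and $\omega_1,\omega_2,\omega_3$ send $\omega_1$ to
$0,\,2\omega_3,\,-2\omega_2$ respectively.}
Computing it from the left-hand column instead, we obtain the usual structure
equations
\begin{equation}\label{curv}
db-a\wedge c=\R(\omega_2),\qquad da+b\wedge c=-\R(\omega_3).
\end{equation}

The first row of \eqref{system} gives the relation of
\cite[Proposition 2.3]{cd}. Let $J$ be the isometry of $\Lambda^1$ given by
$Je^1=e^2$, $Je^3=e^4$ and $J^2=-1$. By inspection, every $1$-form $\xi$
satisfies
\[
\xi\wedge\omega_2=J\xi\wedge\omega_3,\qquad
\xi\wedge J\xi\wedge\omega_1=|\xi|^2\,d\mu ,
\]
where $d\mu$ is the volume form of $g$.

\begin{lem}\label{first}
If the frame is diagonal at $p$, then $\displaystyle b=-\frac{1-t}{1+t}\,Ja$ at $p$.
\end{lem}

\begin{proof}
Since $\sigma_1=\omega_1$, the first row of \eqref{system} gives
\[
a\wedge\omega_2+b\wedge\omega_3=d\omega_1=a\wedge\sigma_2+b\wedge\sigma_3 .
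\]
At $p$ we have $\sigma_2=t\omega_2$ and $\sigma_3=-t\omega_3$, so
$\big[(1-t)Ja+(1+t)b\big]\wedge\omega_3=0$. Wedging with $\omega_3$ is injective
on $1$-forms, and the claim follows.
\end{proof}

Now consider the $3$-form
\[
\Theta=b\wedge\sigma_2-a\wedge\sigma_3 .
\]
Two adapted frames differ by a variable rotation of $(\omega_2,\omega_3)$,
possibly followed by $(\omega_1,\omega_2,\omega_3)\mapsto(-\omega_1,\omega_3,\omega_2)$.
The first operation rotates the pairs $(a,b)$ and $(\sigma_2,\sigma_3)$ through
the same angle. The second replaces them by $(-b,-a)$ and $(\sigma_3,\sigma_2)$.
Neither changes $\Theta$, which is therefore a smooth $3$-form on all of $M$.

\begin{lem}\label{second}
In a frame that is diagonal at $p$, we have, at $p$,
\[
d\Theta=2\left[\,t(\beta-\gamma)+\frac{1-t}{1+t}\,|a|^2\right]d\mu .
\]
\end{lem}

\begin{proof}
By \eqref{system} and \eqref{curv},
\begin{align*}
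d\Theta&=(db-a\wedge c)\wedge\sigma_2-(da+b\wedge c)\wedge\sigma_3-2\,a\wedge b\wedge\sigma_1\\
&=\R(\omega_2)\wedge\sigma_2+\R(\omega_3)\wedge\sigma_3-2\,a\wedge b\wedge\omega_1 .
\end{align*}
Now evaluate at $p$. Anti-self-dual forms wedge to zero with self-dual ones, so
the first two terms add up to
\[
\Big[2t\Big(\beta+\frac{s}{12}\Big)-2t\Big(\gamma+\frac{s}{12}\Big)\Big]d\mu
=2t(\beta-\gamma)\,d\mu .
\]
By Lemma \ref{first}, the last term is $2\frac{1-t}{1+t}|a|^2d\mu$.
\end{proof}

\begin{thm}\label{key}
Let $(M,h)$ be a compact oriented Riemannian $4$-manifold with $\delta W^+=0$ and
$\alpha_h>\beta_h$ everywhere, and define $g$ by \eqref{gauge}. Then every local
section $\omega$ of $L$ with $|\omega|^2=2$ is parallel for $g$. Moreover, $s>0$,
the eigenvalues of $W^+_g$ are $\frac s6,-\frac s{12},-\frac s{12}$, and
$h=s^{-2}g$.
\end{thm}

\begin{proof}
Since $0\le t<1$ and $\beta\geq\gamma$, Lemma \ref{second} shows that $d\Theta$
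is a non-negative multiple of $d\mu$ at every point. By Stokes' theorem, it
vanishes identically. Given any point $p$ and a frame diagonal at $p$, we
conclude that $a=0$ at $p$, and then that $b=0$ at $p$ by Lemma \ref{first}.
Thus $\nabla\omega=\pm\nabla\omega_1=0$ everywhere.

Now $a$ and $b$ vanish identically in every adapted frame, so \eqref{curv} gives
$\R(\omega_2)=\R(\omega_3)=0$. Hence $\beta=\gamma=-s/12$ and
$s=6\alpha=f^{-1}>0$. It follows that $h=f^2g=s^{-2}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
An Einstein metric has $\delta W^+=0$ by the second Bianchi identity, and
$\det(W^+)>0$ gives $\alpha_h>0>\beta_h$. So Theorem \ref{key} applies. As $M$ is
simply connected, $L$ has a global section $\omega$ with $|\omega|^2=2$. This
self-dual form is parallel, so it is the K\"ahler form of $g$ for an
orientation-compatible complex structure $J$.

Finally, the trace-free Ricci tensors of $g$ and $h=s^{-2}g$ are related by
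\cite[1.159]{besse}
\[
0=\mathring r_h=\mathring r_g+2s^{-1}(\nabla ds)_0 ,
\]
where the subscript $0$ denotes the trace-free part. Both $g$ and its Ricci
tensor are $J$-invariant, and hence so is $\nabla ds$. This says that
$\nabla^{1,0}s$ is a holomorphic vector field, that is, $g$ is extremal.
\end{proof}

\begin{rmk}
Lemma \ref{first} implies that $\Theta=\omega\wedge\star d\omega$, which is the
boundary term of \cite{bgl}. Thus Lemma \ref{second} sharpens the pointwise
inequality proved there, and it could also be recovered from the Weitzenb\"ock
calculations of \cite{leb21,bgl,cd}. Writing this $3$-form in terms of $S$ is
what makes those calculations unnecessary.
\end{rmk}

\section{The Proofs of Theorems \ref{B} and \ref{C}}\label{rest}

Theorem \ref{key} places no restriction on $L$, and requires only that
$\alpha>\beta$. So little remains to be done.

\begin{proof}[Proof of Theorem \ref{C}]
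If $W^+\ne0$ and $\alpha=\beta$ at some point, the eigenvalues there are
$\alpha,\alpha,-2\alpha$, and so $\det(W^+)=-|W^+|^3/\sqrt{54}$. This violates
\eqref{pinch}, because $\frac1{54}>\frac{50}{21^3}$. Thus \eqref{pinch} does
imply that $\alpha>\beta$.

By Theorem \ref{key}, $h=s^{-2}g$ and $\det(W^+_g)=s^3/864>0$, whence
$\det(W^+_h)>0$. If $L$ is trivial, $g$ is K\"ahler on $M$, as before. Otherwise,
the elements of norm $\sqrt2$ in $L$ form a double cover of $M$ on which $L$
becomes trivial, and the pull-back of $g$ is K\"ahler there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{key}, it suffices to show that $L$ is trivial. This topological
step is the only place where we use a Bochner argument. Since $b_+(M)\neq0$,
there is a self-dual harmonic $2$-form $\psi\not\equiv0$ on $(M,g)$, and it
satisfies the standard identity $\nabla^*\nabla\psi-2W^+\psi+\frac s3\psi=0$. Let
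$\psi^\perp$ be its component orthogonal to $L$. Using the eigenvalues found in
Theorem \ref{key}, we get
\[
0=\int_M\Big(|\nabla\psi|^2+\frac s2\,|\psi^\perp|^2\Big)\,d\mu .
\]
As $s>0$, the form $\psi$ is a non-zero parallel section of $L$. Hence $L$ is
trivial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aad}
{\sc L.~Andersson, B.~Araneda, and M.~Dahl}, {\em Mode stability of Hermitian
instantons}, e-print arXiv:2410.21210.

\bibitem{besse}
{\sc A.~L. Besse}, {\em Einstein Manifolds}, Springer-Verlag, Berlin, 1987.

\bibitem{bgl}
{\sc O.~Biquard, P.~Gauduchon, and C.~LeBrun}, {\em Gravitational instantons,
Weyl curvature, and conformally K\"ahler geometry}, e-print arXiv:2310.14387.

\bibitem{cd}
{\sc G.~Catino and D.~Dameno}, {\em Conformal K\"ahler rigidity of Einstein
four-manifolds}, e-print arXiv:2607.21538.

\bibitem{clw}
{\sc X.~X. Chen, C.~LeBrun, and B.~Weber}, {\em On conformally K\"ahler,
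Einstein manifolds}, J. Amer. Math. Soc., 21 (2008), pp.~1137--1168.

\bibitem{derd}
{\sc A.~Derdzi\'nski}, {\em Self-dual K\"ahler manifolds and Einstein manifolds
of dimension four}, Compositio Math., 49 (1983), pp.~405--433.

\bibitem{leb97}
{\sc C.~LeBrun}, {\em Einstein metrics on complex surfaces}, in Geometry and
Physics (Aarhus, 1995), Dekker, New York, 1997, pp.~167--176.

\bibitem{leb15}
{\sc C.~LeBrun}, {\em Einstein metrics, harmonic forms, and symplectic
four-manifolds}, Ann. Global Anal. Geom., 48 (2015), pp.~75--85.

\bibitem{leb21}
{\sc C.~LeBrun}, {\em Einstein manifolds, self-dual Weyl curvature, and
conformally K\"ahler geometry}, Math. Res. Lett., 28 (2021); e-print
arXiv:1908.01881.

\bibitem{pr}
{\sc R.~Penrose and W.~Rindler}, {\em Spinors and Space-Time, Vol.~2}, Cambridge
University Press, Cambridge, 1986.

\bibitem{shaw}
{\sc A.~Shaw}, {\em General Relativity via differential forms: explorations in
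Plebanski's formalism for GR}, e-print arXiv:2604.20772.

\bibitem{wu}
{\sc P.~Wu}, {\em Einstein four-manifolds with self-dual Weyl curvature of
nonnegative determinant}, Int. Math. Res. Not. IMRN (2021); e-print
arXiv:1903.11818.

\end{thebibliography}

\end{document}
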